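\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=0.85in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\bf Sharp Rates of Convergence for the\\ Probabilistic Interpretation of Modulus}
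\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albin, Lind and Poggi-Corradini proved that the random non-crossing path carrying the discrete modulus of an orthodiagonal map converges weakly to a random extremal curve, provided the limiting quadrilateral has analytic sides and no cusps. We prove that the paths converge uniformly in every Jordan domain, and we find the rates of convergence. At mesh size $\e$, with no regularity assumed of the boundary or of the faces, the error in the modulus is $O(\e^{1/2})$. The error in the harmonic function, and in the paths when measured in the conformal rectangle, is $O(\e^{1/4})$ up to the boundary and $O(\e^{1/2})$ in the interior. These exponents are optimal, already on the square grid. For each analytic quadrilateral we determine the exact worst-case orders of the three errors, logarithms included, in terms of the largest corner angle.
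\end{abstract}

\tableofcontents

\section{Introduction and results}\label{intro}

The modulus of a quadrilateral is carried by its extremal curves, and the modulus of a plane network is carried by a canonical family of non-crossing paths. In this paper we measure the distance between these two pictures. We do so for the paths, for the associated harmonic functions, and for the modulus itself.

By a \emph{quadrilateral} we mean a bounded Jordan domain $\Om$ whose boundary is divided into four arcs $A,\tau_1,B,\tau_2$, in counterclockwise order. Let $\psi:\overline\Om\to R=[0,1]\times[0,m]$ be the conformal map that takes these arcs to the left, bottom, right and top sides, and put $\phi=\psi^{-1}$ and $h_c=\Re\psi$. The number $m$ is the modulus of the curves joining $A$ to $B$. The extremal curves are
\[
\gamma^c_t(x)=\phi(x+imt),\qquad 0\le x\le1,\quad 0<t<1,
\]
and choosing $t$ uniformly gives the normalized \emph{transverse measure}. As a unit of length we use the distance $d$ from $\phi(\frac12+\frac{im}2)$ to $\partial\Om$.

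Now let $G$ be an orthodiagonal map with boundary arcs $S_1,T_1,S_2,T_2$. Write $M$ for the discrete modulus of the primal paths from $S_1$ to $S_2$, $h_d$ for the discrete harmonic function with values $0$ on $S_1$ and $1$ on $S_2$, and $\tilde h_d$ for its conjugate. By \cite[Theorem 1]{ALP}, there is a unique minimal subfamily $\Gamma$ of non-crossing paths, and it carries a unique optimal probability mass function (pmf) $\mu$. List the paths from bottom to top, let $\gamma^d_t$ be the one at cumulative mass $t$, and parametrize it by the value of $h_d$. For uniform $t$, the path $\gamma_t^d$ has law $\mu$. See Section \ref{background} for the definitions.

Albin, Lind and Poggi-Corradini \cite[Theorems 2--4]{ALP} considered \emph{analytic quadrilaterals}, that is, those bounded by four closed analytic arcs that form no cusp. For approximations of mesh $\e\to0$, they proved that $\mu$ converges weakly to the transverse measure with respect to the Hausdorff metric, that $M\to m$, and that $|h_d-h_c|\le C\log^{-1/2}(1/\e)$.

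Our first result removes the assumptions on the boundary and gives uniform convergence of every path. It uses the notion of an \emph{$\e$-approximation} (Definition \ref{def:approx}). Roughly, the faces of $G$ have diameter at most $\e$, and a map $\Pi$ carries $G$ onto $\overline\Om$ while moving points by at most $\e$. This covers the setting of \cite{ALP}. It also covers the case where $\Om$ is the interior of $G$ and $\Pi$ is the identity.

\begin{thm}\label{thm:paths}
Let $\Om$ be any quadrilateral and let $G$ be an $\e$-approximation of $\Om$ with $\e\le cd$. If $\omega_\phi$ is the modulus of continuity of $\phi$, then
\begin{align}
\sup_{0<t<1}\|\gamma^d_t-\gamma^c_t\|_\infty&\le \e+\omega_\phi\big(C(\e/d)^{1/4}\big),\label{eq:unif}\\
\Big(\int_0^1\|\gamma^d_t-\gamma^c_t\|_\infty^2\,dt\Big)^{1/2}&\le C\diam(\Om)\,(\e/d)^{1/8}.\label{eq:W2}
\end{align}
The constants $c,C>0$ depend only on $m$, and are uniform for $m$ in compact subsets of $(0,\infty)$. In particular, $\mu$ converges to the transverse measure as $\e\to0$, with the uniform metric as the underlying metric.
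\end{thm}

Theorem \ref{thm:paths} is deduced from the following estimates, which are the main result of the paper.

\begin{thm}\label{thm:universal}
In the setting of Theorem \ref{thm:paths}, put $F=\psi\circ\Pi$ and
\[
p(y)=\min\Big\{(\e/d)^{1/4},\ \frac{(\e/d)^{1/2}}{\dist(y,\partial R)}\Big\},\qquad y\in R.
\]
Then
\begin{itemize}
\item[\rm(i)] $|M-m|\le C(\e/d)^{1/2}$;
\item[\rm(ii)] for every primal vertex $v$ and every dual vertex $w$,
\begin{equation}\label{eq:vertex}
|h_d(v)-\Re F(v)|\le Cp(F(v)),\qquad \Big|\frac{\tilde h_d(w)}M-\frac{\Im F(w)}m\Big|\le Cp(F(w));
\end{equation}
\item[\rm(iii)] for all $x\in[0,1]$ and $t\in(0,1)$,
\begin{equation}\label{eq:pathR}
|F(\gamma^d_t(x))-(x+imt)|\le Cp(x+imt).
\end{equation}
\end{itemize}
The exponent $1/2$ in {\rm(i)}, and the exponents $1/4$ and $1/2$ in {\rm(ii)} and {\rm(iii)}, cannot be increased. This remains so when $G$ is a piece of the square grid and $\Om$ is its interior.
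\end{thm}

Next we return to the setting of \cite{ALP}. There the rates depend on the largest interior angle $\theta\in(0,2\pi)$ at the four corners. Define $I$, $H$ and $J$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & I\ \text{(modulus)} & H\ \text{(harmonic function)} & J\ \text{(paths)}\\ \hline
0<\theta\le\pi/2 & \e & \e\log(1/\e) & \e\log(1/\e)\\
\pi/2<\theta<\pi & \e & \e^{\pi/(2\theta)} & \e\log(1/\e)\\
\theta=\pi & \e\log(1/\e) & \e^{1/2} & \e\log(1/\e)\\
\pi<\theta<2\pi & \e^{\pi/\theta} & \e^{\pi/(2\theta)} & \e^{\pi/\theta}
\end{array}
\]

\begin{thm}\label{thm:analytic}
Let $\Om$ be an analytic quadrilateral. There are $c,C>0$, depending only on $\Om$, such that every $\e$-approximation with $\e\le c$ satisfies
\[
|M-m|\le CI,\qquad \max_{v\in V^\bullet\cap\overline\Om}|h_d(v)-h_c(v)|\le CH,\qquad \sup_{0<t<1}\|\gamma^d_t-\gamma^c_t\|_\infty\le CJ.
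\]
Conversely, for each of these inequalities and each $\e\le c$, some $\e$-approximation satisfies the reverse inequality with $c$ in place of $C$. In the third case one can arrange that a path of $\Gamma$ is at Hausdorff distance at least $cJ$ from every extremal curve.
\end{thm}

The lower bounds in Theorem \ref{thm:analytic} use approximations whose boundary error is of order $\e$, and these need not contain $\Om$. We do not know whether the exponent $1/8$ in \eqref{eq:W2} is optimal.

Since the constants in Theorem \ref{thm:paths} do not depend on the shape of the boundary, we can also pass to domains that are not Jordan.

\begin{cor}\label{cor:cara}
Let $\phi$ map the interior of $R$ conformally onto any bounded simply connected domain. Let $G_n$ be uniformly bounded orthodiagonal maps with four boundary arcs and mesh tending to zero. Suppose that their interiors converge in the sense of Carath\'eodory, meaning that their continuous moduli $m_n$ tend to $m$ and their maps $\phi_n$ tend to $\phi$ locally uniformly. Then the discrete moduli tend to $m$, and $\int_0^1\|\gamma^{d}_{n,t}-\gamma^c_t\|_\infty^2\,dt\to0$, where $\gamma^d_{n,t}$ are the paths of $G_n$.
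\end{cor}

The closest work after \cite{ALP} is that of Binder and Pechersky \cite{BP}. They proved that the rectangle tiling defined by $(h_d,\tilde h_d)$, as in \cite{BSST}, converges to $\psi$ for arbitrary simply connected domains, extending the square grid result of \cite{GP}. Their convergence is uniform on compact sets and comes with no rate. For the pure Dirichlet problem, convergence on all orthodiagonal maps is due to Gurel-Gurevich, Jerison and Nachmias \cite{GJN}, following Skopenkov \cite{Sk}. Bou-Rabee and Gwynne \cite{BG} obtained a polynomial rate when the solution is smooth up to the boundary, and Pechersky \cite{Pe} obtained a non-sharp polynomial rate for H\"older data. These results do not treat the free arcs $\tau_1,\tau_2$ or the corners. Under regularity assumptions on the lattice, Chelkak \cite{Ch} showed that discrete and continuous extremal lengths are uniformly comparable. We know of no earlier polynomial rate for $M$, $h_d$ or $\mu$ on general orthodiagonal maps.

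Our proof smooths $F$ at scale $\e$, one connected piece at a time, and carries out all further estimates in $R$. There the discretization behaves like a quasiconformal distortion with an explicit coefficient $\kappa$, and the errors are governed by $\int\kappa$ and $\int\kappa(\zeta)|\zeta-y|^{-1}$. Three devices are adapted from \cite[Sections 5--7]{GJN} and \cite[Section 4]{ALP}: comparing energies through the conjugate function, building a flow from increments of an argument, and a logarithmic oscillation bound. The absorption across scales is in the spirit of regularity theory for homogenization \cite{AL}. The bound on the boundary layer rests on the integral means estimates of Brennan \cite{Br} and Pommerenke \cite{Po85}.

The paper is arranged as follows. Section \ref{background} fixes definitions, and Section \ref{sec:toolbox} develops the comparison with the conformal map. Section \ref{sec:harmonic} contains the upper bounds for the modulus and the harmonic functions, and Section \ref{sec:paths} those for the paths. The lower bounds are proved by the examples of Section \ref{sec:sharp}.

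\section{Background}\label{background}

We write $D(y,s)$ for the closed disk, and $a\lesssim b$ for $a\le Cb$. The notation $a\asymp b$ means $a\lesssim b\lesssim a$. Constants depend only on $m$, except in statements about an analytic quadrilateral, where they may depend on $\Om$. We scale so that $d=1$, and we always assume that $\e$ is small. Put $\delta(z)=\dist(z,\partial\Om)$. We use Koebe's theorems \cite[Chapter 1]{Po} freely; in particular,
\[
\delta(z)|\psi'(z)|\asymp\dist(\psi(z),\partial R),\qquad |\psi''(z)/\psi'(z)|\le4/\delta(z).
\]

\subsection{Orthodiagonal maps and discrete harmonic functions}

An \emph{orthodiagonal map} $G$ is a finite connected plane graph with straight edges, bounded by a simple closed curve $\partial G$, in which every inner face is a quadrilateral with orthogonal diagonals. Faces are taken to be closed and need not be convex. Their union is $\hat G$. We divide $\partial G$ at four distinct vertices into arcs $S_1,T_1,S_2,T_2$, in counterclockwise order, and put $S=S_1\cup S_2$.

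The vertices split into primal (black) vertices $V^\bullet$ and dual (white) vertices $V^\circ$. A face is written counterclockwise as $Q=[v_1,w_1,v_2,w_2]$ with $v_j$ black. It carries a primal edge $v_1v_2$, drawn inside $Q$, of weight $\sigma_Q=|w_2-w_1|/|v_2-v_1|$, and a dual edge $w_1w_2$. Thus
\[
w_2-w_1=i\sigma_Q(v_2-v_1),\qquad 2\area(Q)=|v_2-v_1|\,|w_2-w_1|.
\]
For $f$ on $V^\bullet$, $g$ on $V^\circ$, and real functions $a,b$ on the faces, set
\[
\nabla f(Q)=\frac{f(v_2)-f(v_1)}{|v_2-v_1|},\quad \nabla g(Q)=\frac{g(w_2)-g(w_1)}{|w_2-w_1|},\quad \ip ab=\sum_Q2\area(Q)a(Q)b(Q).
\]
In the corresponding norm, $\|\nabla f\|^2$ is the Dirichlet energy of $f$. For a function defined on all vertices we write $\nabla^\bullet$ and $\nabla^\circ$.

\begin{lemma}\label{lem:stokes}
Suppose $f=0$ on $S_1$, $f=\alpha$ on $S_2$, $g=0$ on $T_1$, and $g=\alpha'$ on $T_2$. Then $\ip{\nabla f}{\nabla g}=\alpha\alpha'$.
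\end{lemma}

\begin{proof}
The face $Q$ contributes $(f(v_2)-f(v_1))(g(w_2)-g(w_1))$. This is the sum of $\pm f(v)g(w)$ over the four sides $vw$ of $Q$, with the plus sign for sides traversed from black to white. Interior sides cancel. What remains is $\sum f(v)(g(v^+)-g(v^-))$, where $v$ runs over the black vertices of $\partial G$ and $v^\pm$ are its successor and predecessor there. Only $v\in S_2$ contribute, and their terms telescope.
\end{proof}

The function $h=h_d$ is determined by its values on $S$ and by
\begin{equation}\label{eq:harm}
\ip{\nabla h}{\nabla k}=0\quad\text{for every $k:V^\bullet\to\R$ that vanishes on $S$.}
\end{equation}
The discrete modulus is $M=\|\nabla h\|^2$; see \cite[Section 2.3]{ALP}. Harmonicity at the interior black vertices gives a function $\tilde h=\tilde h_d$ on $V^\circ$ with $\nabla\tilde h=\nabla h$. Harmonicity on $\partial G\setminus S$ makes $\tilde h$ constant on each $T_j$. We take $\tilde h=0$ on $T_1$, and then $\tilde h=M$ on $T_2$ by Lemma \ref{lem:stokes}.

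The same lemma shows that $\tilde h/M$ plays the role of $h$ when the two colors, and the two pairs of arcs, are exchanged. This exchange replaces $\psi$ by $i(1-\psi)/m$. We will therefore prove only the first inequality in estimates of the form \eqref{eq:vertex}.

\subsection{Non-crossing paths}

We use the following facts from \cite[Theorem 1 and Section 3]{ALP}. The family $\Gamma$ consists of primal paths $\gamma^1,\dots,\gamma^n$ from $S_1$ to $S_2$, each lying weakly below the next. The function $h$ is strictly increasing along each of them. The current, whose value on $v_1v_2$ is $\sigma_Q(h(v_2)-h(v_1))$, is the sum of the unit flows along the $\gamma^k$ with coefficients $M\mu(\gamma^k)$.

Put $t_k=\sum_{j\le k}\mu(\gamma^j)$ and $\gamma^d_t=\gamma^k$ for $t_{k-1}<t\le t_k$. We parametrize this path so that $\gamma^d_t(h(v))=v$ at its vertices, with constant speed on each edge.

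\begin{lemma}\label{lem:level}
If $\gamma^d_t$ uses the primal edge of $Q$, then $tM$ lies between $\tilde h(w_1)$ and $\tilde h(w_2)$.
\end{lemma}

\begin{proof}
Let $\chi_j(w)$ be $1$ if the white vertex $w$ lies above $\gamma^j$, and $0$ otherwise. The increments of $\chi_j$ along dual edges form the unit flow along $\gamma^j$. Hence $\tilde h=M\sum_j\mu(\gamma^j)\chi_j$. Also $\chi_1\ge\dots\ge\chi_n$, since the paths do not cross. If $\gamma^k$ uses $Q$, then one white vertex of $Q$ is above $\gamma^k$ and the other is below. The first has $\tilde h\ge Mt_k$ and the second has $\tilde h\le Mt_{k-1}$.
\end{proof}

\subsection{Approximations}

\begin{defn}\label{def:approx}
We call $G$ an \emph{$\e$-approximation} of $\Om$ if its faces have diameter at most $\e$ and there is a continuous map $\Pi:\hat G\to\overline\Om$ such that
\begin{itemize}
\item[(a)] $|\Pi(z)-z|\le\e$ for all $z$;
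\item[(b)] $\Pi$ maps $S_1,T_1,S_2,T_2$ into $A,\tau_1,B,\tau_2$, respectively;
\item[(c)] any two points with the same image are joined in $\hat G$ by a curve of diameter at most $\e$.
\end{itemize}
\end{defn}

By (b), $\Pi$ has degree one on the boundary, so it is onto. Every quadrilateral has $\e$-approximations by pieces of the square grid, with $\Pi$ a homeomorphism, for every $\e>0$. Indeed, a Jordan curve is a uniform limit of simple grid polygons, and then the Riemann maps converge uniformly on the closed disk by Rad\'o's theorem \cite[Chapter 2]{Po}.

\begin{lemma}\label{lem:criterion}
Let $\Om$ be an analytic quadrilateral. Suppose that the faces of $G$ have diameter at most $\e$, and that each arc of $G$ lies within distance $\e$ of the corresponding arc of $\Om$. Suppose also that any $z,z'\in\hat G$ are joined in $\hat G$ by a curve of diameter at most $L(|z-z'|+\e)$. Then $G$ is a $C\e$-approximation, where $C$ depends on $\Om$ and $L$.
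\end{lemma}

\begin{proof}
Since $\partial\Om$ has no cusps, it has a bi-Lipschitz map onto the boundary of the unit square that takes arcs to sides. By \cite{Tu}, this extends to a bi-Lipschitz map $\Xi$ of the plane. The curve $\Xi(\partial G)$, and hence $\Xi(\hat G)$, lies in $[-C\e,1+C\e]^2$. Apply to each coordinate the map $x\mapsto(x-C\e)/(1-2C\e)$, truncated to $[0,1]$, and conjugate by $\Xi$. The resulting map $\Pi$ satisfies (a) and (b) at scale $C'\e$. Condition (c) follows from (a) and the last hypothesis.
\end{proof}

In \cite{ALP} it is assumed that $\overline\Om\subset\hat G$, and that each point of an arc of $G$ is joined to the corresponding arc of $\Om$ by a curve in $\hat G$ of length $O(\e)$. Then every $z\in\hat G$ is joined to $\overline\Om$ by such a curve: move straight toward the nearest point of $\overline\Om$, and use the assumption if $\partial G$ is reached first. Moreover $\overline\Om$ is quasiconvex, that is, any two of its points are joined in it by a curve of length comparable to their distance. So Lemma \ref{lem:criterion} applies, and our theorems cover the approximations of \cite{ALP}.

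\section{Comparison with the conformal map}\label{sec:toolbox}

Throughout this section $G$ is an $\e$-approximation of an arbitrary quadrilateral, and $F=\psi\circ\Pi$. Define $\kappa:R\to[0,1]$ by
\[
\kappa(\psi(z))=\begin{cases}1&\text{if }\delta(z)\le40\e,\\ \e\,|\psi''(z)/\psi'(z)|&\text{otherwise.}\end{cases}
\]
Integrals involving $\kappa$ are with respect to area in $R$. A \emph{cell} is the image under $\psi$ of a connected subset of $\overline\Om$ of diameter at most $40\e$. For $y\in R$ and $s>0$, put
\[
\beta(y,s)=\Big(\int_{D(y,4s)}\kappa\Big)^{1/2}+\sup\{\diam Z: Z\text{ is a cell that meets }D(y,4s)\}.
\]
These objects depend on $\Om$ and $\e$, but not on $G$.

\subsection{Smoothing near the boundary}

We begin with a form of the classical length--area principle.

\begin{lemma}\label{lem:wolff}
{\rm(i)} A connected subset of $\overline\Om$ that meets two opposite arcs has diameter at least $c$.

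{\rm(ii)} Let $r$ be small and let $Y\subset\overline\Om\cap D(z_0,r)$ be connected. Let $U$ be the component of $\overline\Om\cap\{|z-z_0|<2r\}$ that contains $Y$. Then $(\diam\psi(Y))^2\lesssim\area\psi(U)$.
\end{lemma}

\begin{proof}
(i) Suppose $Y$ meets $A$ and $B$ and has diameter $r<1/4$. The disk $Y'$ of radius $1/2$ about $\phi(\frac12+\frac{im}2)$ has an image containing a disk of radius $c$. Since $\psi(Y)$ meets every vertical segment across $R$, the curves from $Y'$ to $Y$ have modulus at least $c$. These curves all cross an annulus of radii $r$ and $1/2$ about a point of $Y\cap A$, so $r\gtrsim1$. The other pair of arcs is treated in the same way.

(ii) One coordinate projection of $\psi(Y)$ is an interval of length at least $\frac12\diam\psi(Y)$. Each segment across $R$ that projects to an interior point of this interval meets $\psi(Y)$, and by (i) its preimage leaves $D(z_0,2r)$. Hence, for $r<\rho<2r$, the segment meets the image of $U_\rho=U\cap\Om\cap\{|z-z_0|=\rho\}$. That image therefore has length at least $\frac12\diam\psi(Y)$. By Cauchy--Schwarz, $(\diam\psi(Y))^2\le8\pi\rho\int_{U_\rho}|\psi'|^2|dz|$. Divide by $\rho$ and integrate.
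\end{proof}

\begin{prop}\label{prop:smooth}
There is a map $\Psi:\hat G\to R$ that takes $S_1,T_1,S_2,T_2$ into the left, bottom, right and top sides, and there are numbers $\Lambda_Q>0$, $\kappa_Q\in[0,1]$ and cells $Z_Q\supset F(Q)$, such that the following hold.
\begin{itemize}
\item[\rm(i)] On each face $Q$, the map $\Psi$ is $\Lambda_Q$-Lipschitz for the Euclidean distance, and
\[
|\Psi-F|\lesssim\diam Z_Q,\qquad |\nabla^\circ\Psi(Q)-i\nabla^\bullet\Psi(Q)|\lesssim\kappa_Q\Lambda_Q.
\]
\item[\rm(ii)] For any set $\cQ$ of faces, with $Z=\bigcup_{Q\in\cQ}Z_Q$,
\[
\sum_{Q\in\cQ}\area(Q)\Lambda_Q^2\lesssim\area(Z),\qquad \sum_{Q\in\cQ}\area(Q)\kappa_Q\Lambda_Q^2\lesssim\int_Z\kappa .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\{\chi_j\}$ be a partition of unity of the plane, with $\chi_j$ being $(C/\e)$-Lipschitz and supported in $D(z_j,2\e)$, where $z_j$ runs over $\e\mathbb Z^2$. A \emph{cluster} is a pair $\nu=(j,Y)$, where $Y$ is a component of the union of the faces that meet the support of $\chi_j$. Write $\nu\sim Q$ if $Q$ is one of the faces making up $Y$. Each face belongs to boundedly many clusters.

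We have $Y\subset D(z_j,3\e)$ and $\Pi(Y)\subset D(z_j,4\e)$. Let $U_\nu$ be the component of $\overline\Om\cap\{|z-z_j|<8\e\}$ that contains $\Pi(Y)$, and put $\cA_\nu=\area\psi(U_\nu)$. By Lemma \ref{lem:wolff}, $\diam F(Y)\lesssim\cA_\nu^{1/2}$.

Call $\nu$ \emph{interior} if $\delta(z_j)>20\e$. In that case $U_\nu$ is a disk in $\Om$, on which $|\psi'|^2\asymp\cA_\nu/\e^2$, and we set $\Psi_\nu=\psi$ on $Y$. Otherwise we let $\Psi_\nu$ be a constant, obtained by taking a point of $F(Y)$ and projecting it onto each side of $R$ that $F(Y)$ meets. This is possible because $F(Y)$ does not meet opposite sides. In both cases, $\Psi_\nu$ is $(C\cA_\nu^{1/2}/\e)$-Lipschitz on $Y$ and $|\Psi_\nu-F|\lesssim\cA_\nu^{1/2}$ there. Define
\[
\Psi=\sum_{\nu=(j,Y)}\chi_j\mathbf 1_Y\Psi_\nu,\qquad Z_Q=\bigcup_{\nu\sim Q}\psi(U_\nu),\qquad \Lambda_Q=\frac C\e\max_{\nu\sim Q}\cA_\nu^{1/2}.
\]
Each $U_\nu$ with $\nu\sim Q$ contains $\Pi(Q)$, so $Z_Q$ is a cell. The values of $\Psi$ are convex combinations of points of $R$. A cluster that meets an arc of $G$ is not interior, and its constant lies on the corresponding side. So $\Psi$ maps arcs into sides. On $Q$ we have $\Psi=\sum_{\nu\sim Q}\chi_j\Psi_\nu$ and $\sum_{\nu\sim Q}\chi_j=1$. This gives the Lipschitz bound, and also $|\Psi-F|\lesssim\e\Lambda_Q\lesssim\diam Z_Q$.

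Suppose all clusters of $Q$ are interior. Then $\Psi=\psi$ on $Q$, and we let $\kappa_Q$ be the maximum of $\e|\psi''/\psi'|$ on the convex hull of $Q$. The last bound in (i) follows from Taylor's formula, since $w_2-w_1$ has the direction of $i(v_2-v_1)$. The sub-mean value inequality for $|\psi''/\psi'|$ gives
\begin{equation}\label{eq:kQ}
\kappa_Q\cA_\nu\lesssim\int_{\psi(U_\nu)}\kappa\qquad\text{for all }\nu\sim Q.
\end{equation}
For all other faces put $\kappa_Q=1$. Then the last bound in (i) is trivial. Also \eqref{eq:kQ} holds, because $\delta\le34\e$ on every $U_\nu$ with $\nu\sim Q$.

To prove (ii), assign to each $Q\in\cQ$ the pair $(j,U_\nu)$ for a cluster attaining the maximum in $\Lambda_Q$. The faces assigned to one pair lie in $D(z_j,3\e)$, so their total area is at most $9\pi\e^2$. Their contributions to the two sums are therefore at most $C\cA_\nu$ and $C\int_{\psi(U_\nu)}\kappa$. Distinct pairs with the same $j$ have disjoint sets $U_\nu$, so these sets have bounded overlap, and (ii) follows.
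\end{proof}

\subsection{Energy and modulus}

Let $f=\Re\Psi$ on $V^\bullet$ and $g=\Im\Psi$ on $V^\circ$, and put
\[
u=h-f,\qquad \Delta=\nabla g-\nabla f.
\]
Then $u=0$ on $S$, and $|\Delta(Q)|\lesssim\kappa_Q\Lambda_Q$ by Proposition \ref{prop:smooth}. Lemma \ref{lem:stokes} and \eqref{eq:harm} give
\begin{equation}\label{eq:weak}
\ip{\nabla u}{\nabla k}=\ip{\Delta}{\nabla k}\quad\text{for every $k:V^\bullet\to\R$ that vanishes on $S$.}
\end{equation}

\begin{prop}\label{prop:energy}
We have $\|\nabla u\|^2\lesssim\int_R\kappa$ and $|M-m|\lesssim\int_R\kappa$.
\end{prop}

\begin{proof}
Taking $k=u$ in \eqref{eq:weak} gives $\|\nabla u\|^2\le\|\Delta\|^2\lesssim\int_R\kappa$. Next, $\ip{\nabla h}{\nabla f}=M$ by \eqref{eq:harm}, and $\ip{\nabla h}{\nabla g}=m$ by Lemma \ref{lem:stokes}. Hence
\[
m-M=\ip{\nabla f}\Delta+\ip{\nabla u}\Delta .
\]
Since $|\nabla f|\le\Lambda_Q$, both terms are $O(\int_R\kappa)$.
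\end{proof}

\subsection{A pointwise estimate}

The \emph{shadow} $Q^*$ of a face is the convex hull of $Z_Q\cup\Psi(Q)$. It lies in $R$, and $\diam Q^*\lesssim\diam Z_Q$. Fix $v_0\in V^\bullet$, put $y=\Psi(v_0)$, and write $\beta(s)=\beta(y,s)$. Let $\cQ_s$ be the set of faces whose shadows meet $D(y,s)$. Let $\|\cdot\|_s$ be the norm restricted to $\cQ_s$, and put $X(s)=\|\nabla u\|_s$.

\begin{prop}\label{prop:point}
There is $c_0>0$ with the following property. Let $K\ge200$ and $r>0$ satisfy $Kr\le\frac12\min\{1,m\}$, and suppose that $\beta(s)\le c_0s$ for all $s\ge r$. Let $\ell\ge r$ be at least the distance from $y$ to the nearest corner of $R$. Then
\begin{gather}
X(s)\lesssim\beta(s)+\max\{|u(v)|:\Psi(v)\in D(y,3s)\}\qquad(s\ge r),\label{eq:cacc}\\
|u(v_0)|\lesssim\frac{X(Kr)}{\sqrt{\log K}}+Kr+\Sigma,\qquad \Sigma:=\sum_s\min\Big\{1,\frac\ell s\Big\}\frac{\beta(s)}s\big(\beta(s)+X(s)\big).\label{eq:point}
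\end{gather}
The sum is over $s=2r,4r,8r,\dots$ with $s\le2\diam R$. The constants do not depend on $K$, $r$ or $\ell$.
\end{prop}

\begin{proof}
We first reduce the proposition to three claims, and then prove them.

Let $s\ge r$ and $Q\in\cQ_s$. If $\rho=\dist(y,Z_Q)$ exceeded $4s$, we would have $\diam Q^*\lesssim\beta(\rho/4)\le c_0\rho$, and for small $c_0$ the shadow would miss $D(y,s)$. So $Z_Q$ meets $D(y,4s)$. With Proposition \ref{prop:smooth}(ii), this gives, for small $c_0$,
\begin{equation}\label{eq:local}
\diam Q^*\le C\beta(s)\le\frac s{10}\quad(Q\in\cQ_s),\qquad \|\Lambda_Q\|_s\lesssim s,\qquad \|\kappa_Q^{1/2}\Lambda_Q\|_{2s}\lesssim\beta(s).
\end{equation}

\begin{claim}\label{cl:cacc}
Inequality \eqref{eq:cacc} holds. If no black vertex of $S$ has its $\Psi$-image in $D(y,2s)$, then it also holds with $u-u(v_0)$ in place of $u$.
\end{claim}

\begin{claim}\label{cl:osc}
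Let $\omega=\max\{|u(v)-u(v_0)|:\Psi(v)\in D(y,10r)\}$. Then $\omega\lesssim X(Kr)/\sqrt{\log K}+Kr$.
\end{claim}

\begin{claim}\label{cl:green}
If no black vertex of $S$ has its $\Psi$-image in $D(y,10r)$, then $|u(v_0)|\lesssim\omega+r+\Sigma$.
\end{claim}

If some black vertex of $S$ is mapped into $D(y,10r)$, then $|u(v_0)|\le\omega$, since $u=0$ on $S$. In either case \eqref{eq:point} follows from the claims.

\begin{proof}[Proof of Claim \ref{cl:cacc}]
Let $\eta$ be the composition with $\Psi$ of a $(C/s)$-Lipschitz cutoff that equals $1$ on $D(y,1.1s)$ and $0$ outside $D(y,2s)$. By \eqref{eq:local}, $\eta=1$ on the faces of $\cQ_s$ and $\|\nabla\eta\|\lesssim1$. On each face,
\[
\nabla(\eta^2u)\,\nabla u=(\nabla(\eta u))^2-u(v_1)u(v_2)(\nabla\eta)^2 .
\]
Let $b$ be the maximum in \eqref{eq:cacc}. Then $|\nabla(\eta^2u)|\le|\nabla(\eta u)|+b|\nabla\eta|$. Taking $k=\eta^2u$ in \eqref{eq:weak}, we get
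\[
\|\nabla(\eta u)\|^2\lesssim b^2+\big(\|\nabla(\eta u)\|+b\big)\beta(s),
\]
which proves \eqref{eq:cacc}. Under the additional hypothesis, $\eta^2(u-u(v_0))$ vanishes on $S$, and the same proof applies.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:osc}]
Let $\Psi(v)\in D(y,10r)$. By \eqref{eq:local}, $F(v)$ and $F(v_0)$ lie in the convex set $W=R\cap D(y,11r)$. We first show that $v$ is joined to $v_0$ by a primal path using only faces of $\cQ_{12r}$.

Divide $\cQ_{12r}$ into classes, two faces being equivalent if they are linked by a chain of faces of $\cQ_{12r}$ in which consecutive ones share a black vertex. If $F(z)\in D(y,12r)$, then all faces containing $z$ are in $\cQ_{12r}$. They lie in one class, since the faces around a vertex are consecutively adjacent along edges. This class is a locally constant function of $z$. Two points with the same image in $W$ are joined by a curve as in Definition \ref{def:approx}(c). The $F$-image of that curve is a cell, so it lies in $D(y,12r)$ if $c_0$ is small. Hence the class is constant on the fibers over $W$. As $F$ is a continuous surjection of compact sets, the class descends to a locally constant function on $W$, which is constant. This gives the path.

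Now let $t$ lie between $h(v)$ and $h(v_0)$ and not be a value of $h$. Call $Q$ a \emph{$t$-face} if $t$ lies between $h(v_1)$ and $h(v_2)$. Our path uses a $t$-face, whose shadow lies in $D(y,14r)$. Orient the dual edge of every $t$-face so that $\tilde h$ increases along it. Around a white vertex outside $T_1\cup T_2$, the function $h$ crosses $t$ upward as often as downward; on $\partial G$ this uses that $h$ is constant on each $S_j$. So such a vertex has equally many incoming and outgoing edges. Since $\tilde h$ increases strictly, the dual edge of our $t$-face extends, through $t$-faces, to a dual path from $T_1$ to $T_2$. One endpoint of this path has its $\Psi$-image at distance at least $m/2\ge Kr$ from $y$.

Let $\lambda(w)$ be $\log|\Psi(w)-y|$, truncated to the interval $[\log14r,\log Kr]$. We have shown that
\[
\sum_{t\text{-faces}}|\lambda(w_2)-\lambda(w_1)|\ge\log(K/14)\ge\tfrac12\log K.
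\]
Integrating in $t$ gives
\[
\tfrac12|h(v)-h(v_0)|\log K\le\ip{|\nabla h|}{|\nabla\lambda|}\le\|\nabla h\|_{Kr}\|\nabla\lambda\|.
\]
By \eqref{eq:local}, each of the $O(\log K)$ dyadic shells $\cQ_s\setminus\cQ_{s/2}$ on which $\nabla\lambda\ne0$ contributes $O(1)$ to $\|\nabla\lambda\|^2$. Also $\|\nabla h\|_{Kr}\le X(Kr)+CKr$ and $|f(v)-f(v_0)|\le10r$. The claim follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:green}]
Choose $y'$ in the interior of $R$ with $|y'-y|\le r/10$. Let $\mathfrak g$ be the Green function of the torus $\C/(2\mathbb Z+2im\mathbb Z)$, with singularity $-\frac1{2\pi}\log|\zeta|$. Put
\[
\cG(\zeta)=\mathfrak g(\zeta-y')+\mathfrak g(\zeta-\bar y')-\mathfrak g(\zeta+y')-\mathfrak g(\zeta+\bar y').
\]
This function is harmonic in $R\setminus\{y'\}$. It vanishes on the vertical sides and has zero normal derivative on the horizontal sides. At points of $R$ with $|\zeta-y'|\asymp s$,
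\begin{equation}\label{eq:kernel}
|D^n\cG(\zeta)|\lesssim\min\{1,\ell/s\}\,s^{-n},\qquad n=1,2.
\end{equation}
Indeed, no pole is closer to $\zeta$ than $y'$ is, which gives the bound $s^{-n}$. The extra factor comes from the mean value theorem in $y'$, because $\cG\equiv0$ when $y'$ is on a vertical side, and $y'$ is within $2\ell$ of such a side.

Define $\cG_r$ by the same formula, after replacing $\log|\zeta|$ by $\log\max\{|\zeta|,r/2\}$ at the pole of $\mathfrak g$. Then $\cG_r$ is $(C/r)$-Lipschitz, vanishes on the vertical sides, and equals $\cG$ on $R\setminus D(y,r)$. In particular $k=\cG_r\circ\Psi$ vanishes on $S$.

Let $\alpha$ be the conjugate differential of $\cG$, so that $\alpha(i\xi)=d\cG(\xi)$. It is closed away from $y'$, it vanishes along the horizontal sides, and $\int_{\partial R}\alpha=-1$. Set $\Theta(Q)=0$ for $Q\in\cQ_r$, and
\[
\Theta(Q)=\frac1{|w_2-w_1|}\int_{[\Psi(w_1),\Psi(w_2)]}\alpha\qquad\text{for }Q\notin\cQ_r .
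\]
Let $Q\in\cQ_s\setminus\cQ_{s/2}$ with $s\ge2r$. Freezing $d\cG$ at a point of the convex set $Q^*$ and using Proposition \ref{prop:smooth}(i), we find
\begin{equation}\label{eq:flowerr}
|\nabla k(Q)|\lesssim\min\Big\{1,\frac\ell s\Big\}\frac{\Lambda_Q}s,\qquad
|\Theta(Q)-\nabla k(Q)|\lesssim\min\Big\{1,\frac\ell s\Big\}\Big(\kappa_Q+\frac{\diam Q^*}s\Big)\frac{\Lambda_Q}s .
\end{equation}

Write $u-u(v_0)=u_1+u_2$ with $u_2=\eta\,(u-u(v_0))$. Here $\eta$ is the composition with $\Psi$ of a $(C/r)$-Lipschitz cutoff that equals $1$ on $D(y,2r)$ and $0$ outside $D(y,3r)$. Then $u_1$ vanishes on the faces of $\cQ_r$ and equals $-u(v_0)$ on $S$.

For $Q\notin\cQ_r$, the form $\alpha$ is exact on $Q^*$. So the contribution of $Q$ to $\ip\Theta{\nabla u_1}$ is
\[
\sum_{ab}u_1(\text{black endpoint of }ab)\int_{[\Psi(a),\Psi(b)]}\alpha,
\]
where $ab$ runs over the four oriented sides of $Q$. On summing over $Q$, interior sides cancel and sides in $T_1\cup T_2$ contribute zero. The sides in $S$ give $-u(v_0)\int_{\partial R}\alpha$. Hence $\ip\Theta{\nabla u_1}=u(v_0)$. With \eqref{eq:weak}, this yields
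\[
u(v_0)=\ip{\Theta-\nabla k}{\nabla u}+\ip{\nabla k}\Delta-\ip\Theta{\nabla u_2}.
\]
By \eqref{eq:local} and \eqref{eq:flowerr}, the faces outside $\cQ_r$ contribute $O(\Sigma)$ to the first two terms. Since $\|\nabla k\|_r+\|\Theta\|_{3r}\lesssim1$, all remaining contributions are bounded by a constant times
\[
X(r)+\beta(r)+\|\nabla u_2\|\lesssim X(3r)+r+\omega.
\]
Finally $X(3r)\lesssim r+\omega$, by the second part of Claim \ref{cl:cacc}.
\end{proof}

This completes the proof of Proposition \ref{prop:point}.
\end{proof}

\section{Convergence of the harmonic functions and the modulus}\label{sec:harmonic}

\subsection{A uniform estimate}

We call $p:R\to(0,\infty)$ a \emph{gauge} if the following two properties hold, with constants independent of $\e$:
\begin{itemize}
\item every cell containing $y$ has diameter $O(p(y))$;
\item for each $C'$, the bound $|y'-y|\le C'p(y)$ implies $p(y')\asymp p(y)$.
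\end{itemize}
For a gauge, $|\Psi-F|\lesssim p\circ F\asymp p\circ\Psi$. So \eqref{eq:vertex} follows from a bound on
\begin{equation}\label{eq:N}
N=\max_{v\in V^\bullet}\frac{|u(v)|}{p(\Psi(v))}.
\end{equation}

\begin{prop}\label{prop:uniform}
Let $0<I\le H\le I^{1/2}$ be any numbers, and put $p(y)=\min\{H,I/\dist(y,\partial R)\}$. Suppose that, for all $y\in R$ and all cells $Z\ni y$,
\begin{equation}\label{eq:hyp}
\int_R\kappa\le C_0I,\qquad\int_R\frac{\kappa(\zeta)}{|\zeta-y|}\le C_0p(y),\qquad\diam Z\le C_0p(y).
\end{equation}
If $H$ is small enough, then $p$ is a gauge, $|M-m|\lesssim I$, and \eqref{eq:vertex} holds. Here the constants depend on $m$ and $C_0$.
\end{prop}

\begin{proof}
The bound on $M$ is Proposition \ref{prop:energy}. The function $q=I/p=\max\{I/H,\dist(\cdot,\partial R)\}$ is $1$-Lipschitz, and $q\ge p$. Therefore
\[
p(y')\le2p(y)\qquad\text{for }|y'-y|\le q(y)/2.
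\]
Suppose $|y'-y|\le C'p(y)$. Then $q(y')\le(1+C')q(y)$, so $p(y)\lesssim p(y')$. For the reverse bound, either $C'p(y)\le q(y)/2$, or else $p(y)\gtrsim I^{1/2}\ge p(y')$. Thus $p$ is a gauge.

Let $v_0$ attain the maximum in \eqref{eq:N}, and write $p$ and $q$ for the values at $y=\Psi(v_0)$. For $s\le q/8$ we have $\beta(s)^2\lesssim p^2+\int_{D(y,4s)}\kappa$. For every $s$ we have $\beta(s)+X(s)\lesssim I^{1/2}=(pq)^{1/2}$. Summing over dyadic $s$ and using \eqref{eq:hyp}, we get
\begin{equation}\label{eq:sum}
\sum_{s\ge p}\frac{\beta(s)^2}s\lesssim p+\int_R\frac{\kappa(\zeta)}{|\zeta-y|}+\frac Iq\lesssim p.
\end{equation}
In particular, $\beta(s)\lesssim(ps)^{1/2}$ for $s\ge p$.

So Proposition \ref{prop:point} applies with $r=Kp$ and $\ell=\diam R$, provided $K$ is large and $K^2H$ is small. For $r\le s\le q/8$, \eqref{eq:cacc} gives $X(s)\lesssim Np+\beta(s)$. These scales contribute to $\Sigma$ at most a constant times
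\[
\sum_{s\ge Kp}\frac{\beta(s)^2}s+Np\sum_{s\ge Kp}\Big(\frac ps\Big)^{1/2}\lesssim p+K^{-1/2}Np.
\]
The scales $s>q/8$ contribute $O(I/q)=O(p)$. In both ranges $X(s)\lesssim Np+(ps)^{1/2}$, so $X(Kr)\lesssim Np+Kp$. Dividing \eqref{eq:point} by $p$, we obtain
\begin{equation}\label{eq:absorb}
N\le\frac{CN}{\sqrt{\log K}}+CK^2,
\end{equation}
with $C$ independent of $K$. Fixing $K$ large bounds $N$. The hypotheses are unchanged, up to constants, when $\psi$ is replaced by $i(1-\psi)/m$. This gives the estimate for $\tilde h$.
\end{proof}

\subsection{Arbitrary quadrilaterals}

To verify \eqref{eq:hyp} we need the conformal size of a boundary layer. The distortion theorem alone would leave an extra logarithm in the next lemma. Its first step is the Schwarzian derivative argument of \cite{Po85}, in the Bergman space form used in \cite{Sh}. We include it because we need uniform constants.

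\begin{lemma}\label{lem:layer}
For every $t>0$, we have $\area\psi(\{z\in\Om:\delta(z)\le t\})\lesssim t^{1/2}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be univalent in the unit disk $\D$. We first show that, with an absolute constant,
\begin{equation}\label{eq:means}
\int_\D\frac{|\Phi'(0)|}{|\Phi'(z)|}(1-|z|^2)^{-1/4}\,dA\le C.
\end{equation}
By dilation and Fatou's lemma, we may assume that $\Phi$ is univalent near $\overline\D$ and $\Phi'(0)=1$. Put $b=(\Phi')^{-1/2}=\sum b_nz^n$. Then $b''=-\frac12S_\Phi b$, where $S_\Phi$ is the Schwarzian derivative. The Kraus--Nehari bound $|S_\Phi|\le6(1-|z|^2)^{-2}$ gives
\[
\int_\D|b''|^2(1-|z|^2)^{15/4}dA\le9\int_\D|b|^2(1-|z|^2)^{-1/4}dA.
\]
Both integrals are weighted sums of the $|b_n|^2$. The weight in the left integral divided by the weight in the right integral is
\[
\frac34\cdot\frac74\cdot\frac{11}4\cdot\frac{15}4\cdot\frac{n(n-1)}{(n+\frac74)(n+\frac{11}4)},
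\]
which exceeds $10$ for all $n\ge n_0$. So the right integral is at most $C\sum_{n<n_0}|b_n|^2$. This is bounded by the distortion theorem, and \eqref{eq:means} follows.

Apply Chebyshev's inequality to \eqref{eq:means} on the set where $1-|z|\ge t^{4/7}$. The rest of the disk has area $O(t^{4/7})$, so
\begin{equation}\label{eq:cheb}
\area\{z\in\D:(1-|z|)|\Phi'(z)|\le t|\Phi'(0)|\}\lesssim t^{4/7}.
\end{equation}

Now let $\Phi_0$ map $\D$ conformally onto the interior of $R$, taking $0$ to the center, and let $\Phi=\phi\circ\Phi_0$. Then $|\Phi'(0)|\ge d=1$. Fix one of the four prevertices $\xi$ and a dyadic $\rho\le1$. Let $W$ be the set of $z\in\D$ whose nearest prevertex is $\xi$ and for which $\rho<|z-\xi|\le2\rho$. On $W$ we have $|\Phi_0'|^2\lesssim1/\rho$.

Let $T$ be an automorphism of $\D$ with $T(0)=(1-\rho)\xi$. Then $|T'|\lesssim\rho$ on $T^{-1}(W)$, and $|(\Phi\circ T)'(0)|\gtrsim\rho^2$ by the distortion theorem. Applying \eqref{eq:cheb} and the one-quarter theorem to $\Phi\circ T$ gives
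\[
\area\{z\in W:\delta(\Phi(z))\le t\}\lesssim\rho^2\min\{1,(t/\rho^2)^{4/7}\}.
\]
The area in the lemma is therefore at most $C\sum_\rho\rho\min\{1,(t/\rho^2)^{4/7}\}\lesssim t^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}, upper bounds {\rm(i)} and {\rm(ii)}]
We check \eqref{eq:hyp} with $I=\e^{1/2}$ and $H=\e^{1/4}$. We have $\kappa\le\bar\kappa:=\min\{1,40\e/\delta\circ\phi\}$, and Lemma \ref{lem:layer} gives $\area\{\bar\kappa>\lambda\}\lesssim(\e/\lambda)^{1/2}$. Also $\int_W|\zeta-y|^{-1}\lesssim\area(W)^{1/2}$ for every set $W$. Integrating over $0<\lambda<1$, we obtain
\[
\int_R\bar\kappa\lesssim I,\qquad\int_R\frac{\bar\kappa(\zeta)}{|\zeta-y|}\lesssim H.
\]
Put $s=\dist(y,\partial R)$. By Koebe's theorems, $\bar\kappa\asymp\bar\kappa(y)$ on $D(y,s/2)$, so $s^2\bar\kappa(y)\lesssim I$. Splitting the second integral at this disk shows that it is also $O(I/s)$.

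Finally let $Z$ be a cell containing $y=\psi(z)$. If $\delta(z)\ge80\e$, then
\[
\diam Z\lesssim\e|\psi'(z)|\lesssim s\bar\kappa(y)\lesssim\min\{s,I/s\}\le p(y).
\]
Otherwise $\bar\kappa(y)\ge1/2$, so $s^2\lesssim I$ and $p(y)\asymp H$. In this case Lemmas \ref{lem:wolff} and \ref{lem:layer} give $(\diam Z)^2\lesssim\area\psi(\{\delta\le160\e\})\lesssim H^2$. Now apply Proposition \ref{prop:uniform}.
\end{proof}

\subsection{Analytic quadrilaterals}\label{sec:corner}

Let $\Om$ be an analytic quadrilateral, and let $I,H,J$ be as in Theorem \ref{thm:analytic}. For $y\in R$, let $y_0$ be a nearest corner of $R$ and let $\theta_0$ be the angle of $\Om$ at $\phi(y_0)$. Put
\[
a=\frac\pi{2\theta_0},\qquad\rho(y)=|y-y_0|^{1/a}.
\]
By Lehman's theorem \cite{Le} (see also \cite{Wi}), $\phi(y)-\phi(y_0)$ is asymptotic to a nonzero multiple of $(y-y_0)^{1/a}$, and this relation may be differentiated. Away from the corners, $\phi$ extends conformally by reflection. Hence
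\[
|\phi(y)-\phi(y_0)|\asymp\rho,\qquad|\phi'(y)|\asymp\rho^{1-a},\qquad|(\psi''/\psi')(\phi(y))|\lesssim1/\rho .
\]
Write $\lambda_t=\min\{1,\e/t\}$. Using Koebe's theorems and the quasiconvexity of $\overline\Om$, we deduce that
\begin{equation}\label{eq:corner}
\kappa(y)\lesssim\lambda_\rho+\mathbf 1\{\dist(y,\partial R)\le C\lambda_\rho\rho^a\},\qquad\diam Z\lesssim\e(\rho+\e)^{a-1}
\end{equation}
for every cell $Z\ni y$. The second bound also holds for $|\psi(z)-y|$ whenever $z\in\overline\Om$ and $|z-\phi(y)|\le\e$.

For dyadic $t\lesssim1$, let $R_t$ be the set of points with nearest corner $y_0$ and $t/2<\rho\le t$. By \eqref{eq:corner}, for every disk of radius $s$,
\begin{equation}\label{eq:shell}
\int_{R_t\cap D(\zeta,s)}\kappa\lesssim\lambda_tt^a\min\{s,t^a\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:analytic}, first two upper bounds]
We check \eqref{eq:hyp}. For small $\e$ we have $I\le H\le I^{1/2}$, and every corner has $a\ge\pi/(2\theta)$. Summing \eqref{eq:shell} over $t$ and over the corners gives $\int_R\kappa\lesssim\sum\lambda_tt^{2a}\lesssim I$.

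By \eqref{eq:shell} and $\kappa\le1$, each $R_t$ contributes $O(\lambda_tt^a\log(e/\lambda_t))$ to $\int\kappa(\zeta)|\zeta-y|^{-1}$. All but boundedly many of the $R_t$ are at distance at least $ct^a$ from $y$, and for those the logarithm can be omitted. So the integral is at most
\[
C\sum\lambda_tt^a+C\max\lambda_tt^a\log(e/\lambda_t)\lesssim H.
\]
Put $s=\dist(y,\partial R)$, so that $s\le\rho^a$. By \eqref{eq:corner}, $s^2\kappa\lesssim\lambda_\rho\rho^{2a}\lesssim I$ on $D(y,s/2)$. Hence the integral is also $O(I/s)$.

For cells, $\e(\rho+\e)^{a-1}\lesssim H$ and $s\,\e(\rho+\e)^{a-1}\le\e(\rho+\e)^{2a-1}\lesssim I$. So Proposition \ref{prop:uniform} applies. Finally, $|h_c(v)-\Re F(v)|\lesssim H$ for $v\in\overline\Om$, by the sentence following \eqref{eq:corner}.
\end{proof}

\section{Scaling limit of the non-crossing paths}\label{sec:paths}

\subsection{Arbitrary quadrilaterals}

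\begin{lemma}\label{lem:transfer}
If $p$ is a gauge for which \eqref{eq:vertex} holds, then \eqref{eq:pathR} holds.
\end{lemma}

\begin{proof}
Let $z=\gamma^d_t(x)$ lie on the primal edge of $Q$, and put $y=F(z)$. The set $F(Q)$ is a cell. So $h(v_1)$ and $h(v_2)$ both equal $\Re y+O(p(y))$, while $\tilde h(w_1)/M$ and $\tilde h(w_2)/M$ both equal $\Im y/m+O(p(y))$. The number $x$ lies between the first two, and by Lemma \ref{lem:level} the number $t$ lies between the last two. Thus $|y-(x+imt)|\lesssim p(y)$, and then $p(y)\asymp p(x+imt)$.
\end{proof}

This proves the upper bound in Theorem \ref{thm:universal}(iii).

\begin{proof}[Proof of Theorem \ref{thm:paths}]
By \eqref{eq:pathR}, we have $|F(\gamma^d_t(x))-(x+imt)|\le\eta:=C\e^{1/4}$. Applying $\phi$ gives \eqref{eq:unif}.

For \eqref{eq:W2} we treat the ends and the middle of the paths separately. By Cauchy--Schwarz, for $0<s<1/2$,
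\begin{equation}\label{eq:ends}
\int_0^1\sup_{x\le s}|\gamma^c_t(x)-\gamma^c_t(s)|^2dt\le s\int_0^1\!\!\int_0^1|\phi'(x+imt)|^2dx\,dt=\frac{s\area(\Om)}m.
\end{equation}
Let $\bar\gamma_t$ be obtained from $\gamma^d_t$ by replacing each edge with its chord, so that $\|\bar\gamma_t-\gamma^d_t\|_\infty\le\e$. The edge of $Q$ is used with probability $\sigma_Q|h(v_2)-h(v_1)|/M$, and it is traversed in time $|h(v_2)-h(v_1)|$. Hence
\[
\int_0^1\!\!\int_0^1|\bar\gamma_t'(x)|^2dx\,dt\le\frac1M\sum_Q\sigma_Q|v_2-v_1|^2=\frac{2\area(\hat G)}M .
\]
Since $M\asymp1$, the analogue of \eqref{eq:ends} for $\gamma_t^d$ holds with right side $C(\e^2+s\diam(\Om)^2)$. The same bounds hold at the other end.

Take $s=3\eta$. Let $\zeta=x+imt$ with $3\eta\le x\le1-3\eta$ and $3\eta\le mt\le m-3\eta$. By the sub-mean value inequality for $|\phi'|^2$,
\[
|\Pi(\gamma^d_t(x))-\gamma^c_t(x)|^2\le\eta^2\max_{D(\zeta,\eta)}|\phi'|^2\lesssim\area\phi\big(\{\zeta'\in R:|\Im\zeta'-mt|\le2\eta\}\big).
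\]
The right side does not depend on $x$, and its integral in $t$ is $O(\eta\area\Om)$. The excluded values of $t$ have measure $O(\eta)$, and for them we use the bound $C\diam(\Om)$. Altogether $\int_0^1\|\gamma^d_t-\gamma^c_t\|_\infty^2dt\lesssim\eta\diam(\Om)^2$, which is \eqref{eq:W2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cara}]
Almost every $\gamma^c_t$ has finite length, and so extends continuously to $[0,1]$. Apply Theorems \ref{thm:paths} and \ref{thm:universal} to the interior of $G_n$, with $\Pi$ the identity. The corresponding lengths $d$ are bounded below, because $\phi_n'$ converges at the center. This gives the convergence of the moduli, and it allows us to replace $\gamma^d_{n,t}$ by $x\mapsto\phi_n(x+im_nt)$. For each $t$, these curves converge to $\gamma^c_t$ boundedly and uniformly on $[s,1-s]$. By \eqref{eq:ends}, the ends contribute $O(s)$ uniformly in $n$. Let $n\to\infty$ and then $s\to0$.
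\end{proof}

\subsection{Analytic quadrilaterals}

For the Euclidean distance between the paths we need a different gauge, namely the size in $R$ of a Euclidean disk of radius $J$. We keep the notation of Section \ref{sec:corner}. Note that $J\asymp I+\e\log(1/\e)$.

\begin{proof}[Proof of Theorem \ref{thm:analytic}, third upper bound]
Let $K$ be large, put $L=K^3$, and define
\[
\bar\rho=\rho+LJ,\qquad p=J\bar\rho^{\,a-1},\qquad\ell=\bar\rho^{\,a}
\]
as functions on $R$. Then $\ell\ge|y-y_0|$ and $p/\ell=J/\bar\rho\le1/L$. Until $K$ is fixed, constants do not depend on $K$, and $\e$ is taken small depending on $K$.

Since $\ell(y)\asymp|y-y_0|+(LJ)^a$, there is a small $c_1>0$ such that $p\asymp p(y)$ on $D(y,4c_1\ell(y))$. We call a scale $s\ge p(y)$ \emph{near} if $s\le c_1\ell(y)$, and \emph{far} otherwise.

\begin{claim}\label{cl:scales}
For every $y\in R$, the sum of $\beta(y,s)^2/s$ over the dyadic near scales is $O(p(y))$. For a far scale $s=t^a\le2\diam R$, we have $t\gtrsim\bar\rho$ and $\beta(y,s)\lesssim s(J/t)^{1/2}$.
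\end{claim}

We prove the claim below. Define $N$ by \eqref{eq:N}, let $v_0$ attain the maximum, and evaluate $p,\ell,\bar\rho$ at $y=\Psi(v_0)$. By the claim, $\beta(s)\lesssim(ps)^{1/2}$ at near scales and $\beta(s)\lesssim L^{-1/2}s$ at far scales. So Proposition \ref{prop:point} applies with $r=Kp$. The scale $Kr\le\ell/K$ is near. As in the proof of Proposition \ref{prop:uniform}, we get $X(Kr)\lesssim Np+Kp$, and the near scales contribute $O(p+K^{-1/2}Np)$ to $\Sigma$.

At a far scale $s=t^a$ we have
\begin{equation}\label{eq:far}
X(s)\lesssim(1+NL^{-1/2})\,s(J/t)^{1/2}.
\end{equation}
If $a\le1/2$, or if $s$ exceeds a small fixed constant, then $s^2/t\gtrsim1$, and \eqref{eq:far} follows from $X(s)\lesssim I^{1/2}$. Otherwise $y_0$ is the nearest corner throughout $D(y,3s)$, and there $LJ\le\bar\rho\lesssim t$. Hence
\[
\frac1s\sup_{D(y,3s)}p\lesssim\frac Jt+\frac1L\Big(\frac{LJ}t\Big)^a\lesssim\frac1L\Big(\frac{LJ}t\Big)^{1/2},
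\]
and \eqref{eq:far} follows from \eqref{eq:cacc}. The far scales therefore contribute to $\Sigma$ at most a constant times
\[
(1+NL^{-1/2})\,\ell\sum_{t\gtrsim\bar\rho}\frac Jt\lesssim(1+NL^{-1/2})\,p .
\]
So \eqref{eq:absorb} holds again. We now fix $K$ and conclude that $N\lesssim1$.

From now on $p\asymp J(\rho+J)^{a-1}$. Suppose $|y'-y|\le C'p(y)$. We assert that
\begin{equation}\label{eq:euclid}
p(y')\asymp p(y),\qquad|\phi(y')-\phi(y)|\lesssim J.
\end{equation}
If $|y-y_0|\ge2C'p(y)$, then $\rho\gtrsim J$ and $\rho\asymp\rho(y)$ on the segment $[y,y']$, so we integrate $|\phi'|\asymp\rho^{1-a}$. If not, then $\rho\lesssim J$ at both points. In either case \eqref{eq:euclid} follows.

The claim also gives $\beta(y,p(y))\lesssim p(y)$, so $p$ is a gauge. Exchanging the colors changes $p$ only by bounded factors. Thus \eqref{eq:vertex} holds for $p$. Lemma \ref{lem:transfer} and \eqref{eq:euclid} now give $|\gamma^d_t(x)-\gamma^c_t(x)|\le\e+CJ\lesssim J$.

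\begin{proof}[Proof of Claim \ref{cl:scales}]
Let $\e\lesssim t\lesssim1$. By \eqref{eq:corner} and \eqref{eq:shell},
\begin{equation}\label{eq:atcorner}
\beta(y_0,t^a)^2\lesssim\sum_{t'\lesssim t}\lambda_{t'}t'^{2a}\lesssim Jt^{2a-1},
\end{equation}
as long as the disk stays away from the other corners. For the last step, note that the sum is $O(\e^{2a})$, $O(\e\log(1/\e))$ or $O(\e t^{2a-1})$, according as $a<\frac12$, $a=\frac12$ or $a>\frac12$. For larger disks, $t\asymp1$ and we use $\beta^2\lesssim I$ instead. A far scale has $s\gtrsim\ell\ge|y-y_0|$, so $\beta(y,s)\le\beta(y_0,Cs)$. This proves the second statement.

For the first statement, suppose that $\rho(y)\ge LJ$. If $c_1$ is small, then $\rho\asymp\rho(y)\asymp\bar\rho(y)$ on $D(y,4c_1\ell)$. Since $\e\rho^{a-1}\asymp(\e/J)p$, the bounds \eqref{eq:corner} and \eqref{eq:shell} give $\beta(y,s)^2\lesssim(\e/J)ps$ at near scales. There are $O(\log(1/\e))$ such scales, and $\e\log(1/\e)\lesssim J$.

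Suppose instead that $\rho(y)<LJ$. Then $\ell\le2Lp$. For fixed $L$ we have $\e/(LJ)\to0$ as $\e\to0$, so the first inequality in \eqref{eq:atcorner} shows that $\beta(y_0,C\ell)/\ell\to0$. For small $\e$ we therefore have $\beta(y,s)\le p$ at all near scales, and the sum is $O(p)$.
\end{proof}

This completes the proof of the upper bounds in Theorem \ref{thm:analytic}.
\end{proof}

\section{Examples showing that the rates are sharp}\label{sec:sharp}

\subsection{Moving a corner}

Let $x_1<x_2<x_3<x_4$ be real, bounded, and separated from each other by a fixed amount. For small $\lambda\ge0$, let $\psi_\lambda$ map the upper half-plane onto $[0,1]\times[0,m_\lambda]$, taking $x_1+\lambda,x_2,x_3,x_4$ to $0,1,1+im_\lambda,im_\lambda$.

\begin{lemma}\label{lem:slide}
For small $\lambda>0$ the following hold.
\begin{itemize}
\item[\rm(i)] $|m_\lambda-m_0|\asymp\lambda$.
\item[\rm(ii)] $|\psi_\lambda(x_1)|\asymp\lambda^{1/2}$, and $\Re\psi_0(x)-\Re\psi_\lambda(x)\asymp\lambda^{1/2}$ for real $x$ with $\lambda\le x-x_1\le C'\lambda$.
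\item[\rm(iii)] On a fixed closed disk in the open half-plane, $\Re(\psi_0-\psi_\lambda)$ has oscillation comparable to $\lambda$. So does $\Im\psi_0$ along the middle third of the middle extremal curve of $\psi_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The modulus is a smooth function of the cross-ratio with nonvanishing derivative, which gives (i). By the Schwarz--Christoffel formula,
\[
\frac{\psi_0'(z)}{\psi_\lambda'(z)}=b_\lambda\Big(1-\frac\lambda{z-x_1}\Big)^{1/2},\qquad b_\lambda=1+O(\lambda)\ \text{ real}.
\]
Near $x_1$ we have $\psi_\lambda(z)=b\,(z-x_1-\lambda)^{1/2}(1+O(\lambda+|z-x_1|))$ with $b\asymp1$, which gives (ii). On compact subsets of the half-plane, $\Im(\psi_0'/\psi_\lambda')\asymp\lambda$. This quantity is the derivative of $\Im\psi_0$ along the extremal curves of $\psi_\lambda$. Moreover, $(\psi_0-\psi_\lambda)/\lambda$ is locally bounded and its derivative is locally bounded away from zero. This proves (iii).
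\end{proof}

\begin{example}[Sharpness in Theorem \ref{thm:universal}]
Let $\e=1/n$, let $\Om=(-1,1)^2\setminus([-1,0]\times[0,\e])$, and let $G$ be the square grid of spacing $\e$ in $\overline\Om$. Color the vertices so that $v=i\e$ and $v'=-\e$ are black and $w=0$ is white. Let $B$ be the bottom side of the square and $\tau_2$ its right side. Let $A$ run counterclockwise from $1+i$ to a point at the tip of the slit, which we take to be either $v$ or $w$. For both choices, $m$ and $d$ tend to positive limits as $\e\to0$.

The two choices give the same sets $V^\bullet\cap S_j$, and hence the same $M$, $h_d$ and $\gamma^d_t$. The boundary segments $[v,w]$ and $[w,v']$ have harmonic measure comparable to $\e^{1/2}$ as seen from $1/4$. This follows from the Schwarz--Christoffel map onto the complement of a half-strip, which grows quadratically. After mapping $\Om$ to the half-plane, Lemma \ref{lem:slide} therefore applies with $\lambda\asymp\e^{1/2}$.

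The two continuous moduli differ by at least $c\e^{1/2}$, and the two values of $h_c(v')$ differ by at least $c\e^{1/4}$. By part (iii) of the lemma, the two functions $h_c$ differ by at least $c\e^{1/2}$ at some black vertex in a fixed compact set, and the two curves $\gamma^c_{1/2}$ differ by that much in their middle thirds. In each case, one of the two choices has an error at least half as large.

Finally, when $A$ ends at $w$, every discrete path starts at a point where $\Im\psi\ge\Im\psi(v)\gtrsim\e^{1/4}$, however small $t$ is. This completes the proof of Theorem \ref{thm:universal}.
\end{example}

\subsection{Lower bounds for analytic quadrilaterals}

Fix an analytic quadrilateral $\Om$. By symmetry, we may assume that its largest angle $\theta$ is at $\phi(0)$. Put $a=\pi/(2\theta)$.

In each example below we construct a quadrilateral $\Om'$ whose sufficiently fine square grid approximations are $C\e$-approximations of $\Om$. In the first two, this holds because a homeomorphism $\overline{\Om'}\to\overline\Om$ respects the arcs and moves points by $O(\e)$. By Theorems \ref{thm:paths} and \ref{thm:universal}, the discrete objects on these grids converge uniformly to the continuous objects of $\Om'$. It is therefore enough to compare $\Om'$ with $\Om$, and then to replace $\e$ by $\e/C$.

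\begin{example}[Large angles]
Let $\Om'$ be $\Om$ with the arc $A$ extended a distance $\e$ along $\tau_1$. The homeomorphism can be supported within $O(\e)$ of the corner. Lemma \ref{lem:slide} applies with $\lambda\asymp\e^{2a}$. The moduli differ by at least $c\e^{2a}$, and the harmonic functions differ by at least $c\e^a$ at points of $\Om$ near the new corner. Along a part of an extremal curve of $\Om'$ that stays away from $\partial\Om$, the function $\Im\psi$ varies by at least $c\e^{2a}$. So this curve is at Hausdorff distance at least $c\e^{2a}$ from every extremal curve of $\Om$. This gives the lower bounds $I$ and $J$ for $\theta>\pi$, and $H$ for $\theta>\pi/2$.
\end{example}

\begin{example}[The modulus for $\theta\le\pi$]
Let $\overline{\Om'}=\phi(\{x+is\in R:x\ge b(s)\})$, where
\[
b(s)=\begin{cases}\e\,(m/4-|s-m/2|)_+&\text{if }\theta<\pi,\\ \min\{s,\ \e/s,\ (m/2-s)_+\}&\text{if }\theta=\pi.\end{cases}
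\]
On each horizontal line, stretch $[b(s),2b(s)]$ linearly onto $[0,2b(s)]$. The induced homeomorphism moves points of $\overline{\Om'}$ by $O(\e)$. Indeed, on the region concerned $|\phi'|\lesssim1$ in the first case, and $|\phi'(x+is)|\lesssim s$ in the second. The horizontal segments show that the modulus of $\Om'$ is at least
\[
\int_0^m\frac{ds}{1-b(s)}\ge m+\int_0^mb(s)\,ds\ge m+cI.
\]
\end{example}

\begin{example}[The logarithm]
Choose a point of $\partial\Om$ that is not a corner, and choose coordinates in which this point is $0$ and the inner normal there is $i$. For a small constant $c_2$, let
\[
\Phi(z)=z+c_2\e\log(z+i\e),\qquad\Om'=\Phi(\Om).
\]
The imaginary part of the logarithm is bounded on $\overline\Om$, uniformly in $\e$, and $|\Phi'-1|\le Cc_2$ there. Since $\overline\Om$ is quasiconvex, $\Phi$ is uniformly bi-Lipschitz on it. So $\overline{\Om'}$ is uniformly quasiconvex, and its conformal map onto $R$ is $\psi\circ\Phi^{-1}$.

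Up to $O(\e)$, a point $z\in\partial\Om$ is moved horizontally by $c_2\e\log|z+i\e|$. Near $0$ the tangent at $z$ has slope $O(|z|)$. Hence each arc of $\Om'$ lies within $O(\e)$ of the corresponding arc of $\Om$, and Lemma \ref{lem:criterion} applies to fine approximations of $\Om'$.

The point $\Phi(0)=c_2\e(\log\e+i\pi/2)$ lies in $\Om$ and has been moved along the boundary by an amount comparable to $\e\log(1/\e)$. If we choose $0\in\tau_1$, then the two harmonic functions differ at $\Phi(0)$ by $|h_c(\Phi(0))-h_c(0)|\asymp\e\log(1/\e)$.

If we choose $0\in A$, let $\gamma$ be the extremal curve of $\Om$ that starts at $0$. Then $\Phi(\gamma)$ is extremal for $\Om'$. Passing from $\gamma$ to $\Phi(\gamma)$ changes $\Im\psi$ by at least $c\e\log(1/\e)$ at the starting point, but only by $O(\e)$ at the midpoint. Since $\psi$ is Lipschitz near both points, $\Phi(\gamma)$ is at Hausdorff distance at least $c\e\log(1/\e)$ from every extremal curve of $\Om$.

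This gives the lower bounds $H$ for $\theta\le\pi/2$ and $J$ for $\theta\le\pi$, and completes the proof of Theorem \ref{thm:analytic}.
\end{example}

\end{document}
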